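\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\E}{\mathsf{E}}

\begin{document}
\allowdisplaybreaks
\title{Optimal One-Shot Bounds for Minimax Remote Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In remote prediction, a target $Y$ is estimated from a variable-length description of an observation $X$, and the distribution of $(X,Y)$ is only known to lie in a convex set. Li, Wu, \"Ozg\"ur and El Gamal bounded the minimax cost by charging a rate of $I+2\log(I+1)+6$ for a test channel with mutual information $I$. We determine, for every $I>0$, the smallest function that can replace this expression, and show that it is the same for convex sets as for a single distribution. With real-valued codeword lengths it is $\inf_{s>1}\{sI+s\log\Gamma(1-1/s)\}-\gamma\log e$. This is also the exact worst case in the strong functional representation lemma, previously known only as $I\to\infty$. With prefix-free codes, the optimal function is given by an explicit game. It is at most $I+\log(I+1)+1.76$, equals $I+\log I+0.1099\ldots+o(1)$ for large $I$, and is evaluated exactly for small $I$.
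\end{abstract}

\section{Introduction}

A predictor is often run far from the place where its input is measured. The observation must then be described in few bits, and a good scheme balances the length of this description against the prediction risk. When the distribution of the data is estimated from samples, the scheme should also work for every distribution in an ambiguity set.

Li, Wu, \"Ozg\"ur and El Gamal~\cite{source} posed this as a one-shot minimax coding problem. Their main theorem bounds the optimal cost over a convex ambiguity set by charging a rate of $I+2\log(I+1)+6$, where $I$ is the mutual information between the observation $X$ and the estimate $\hat Y$. For a single distribution they charge $I+\log(I+1)+5$. Both bounds rest on the strong functional representation lemma (SFRL) of~\cite{sfrl} (also see~\cite{harsha,braverman}). It provides $W$, independent of $X$, such that $\hat Y$ is a function of $(X,W)$ and $H(\hat Y|W)\le I+\log(I+1)+4$.

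The SFRL has since been sharpened several times~\cite{unified,pointwise,layered}, and the least $H(\hat Y|W)$ for a given channel is now known to within $\log e$ bits~\cite{hill,flamich}. The closest work to this paper is that of Li~\cite{optimal}. He proved $H(\hat Y|W)<I+\log(I+4)+0.24$ and showed that the worst case over all channels is
\begin{equation}
I+\log I+(1-\gamma)\log e-\log\log e+O\big(I^{-1}(\log I)^2\big)\qquad\text{as } I\to\infty. \label{eq:li}
\end{equation}
This leaves the worst case at any finite $I$ open. For the prefix-free codes used in~\cite{source}, it only places the asymptotic constant between $0.081$ and $1.082$. It also concerns a single known distribution.

In this paper, we find the optimal bound at every $I>0$, for real-valued and for integer lengths, and we show that it holds unchanged for convex ambiguity sets. For real-valued lengths the answer has a closed form. To achieve it, we encode the index of the Poisson functional representation~\cite{sfrl} with probabilities proportional to a power of the arrival times. For the converse, we use a prediction problem with Gumbel rewards in which communication never pays for itself. For integer lengths the answer is a variational formula. We evaluate it exactly for small $I$ and up to $o(1)$ for large $I$, but do not obtain a closed form in between.

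\subsection*{Notation}
Logarithms are base 2, except for $\ln$. We write $\Gamma$ for the gamma function, $\gamma$ for Euler's constant, and $\gamma_2=\gamma\log e$. The variables $\xi,\xi_1,\xi_2,\ldots$ are exponential with mean 1, so $\E\log\xi=-\gamma_2$. We write $[n]=\{1,\ldots,n\}$, and $I_P$ for $I(X;\hat Y)$ when $(X,Y)\sim P$. For a real random variable $V\sim Q$ and $s>0$, let
\begin{equation}
\Lambda_V(s)=s\log\E 2^{V/s}=\sup_{\mu}\big(\E_\mu V-sD(\mu\|Q)\big). \label{eq:gibbs}
\end{equation}
The second equality is the Gibbs variational formula, with maximizer $d\mu\propto2^{V/s}dQ$. It shows that $\Lambda_V$ is convex.

\section{Problem Formulation}

\subsection{Minimax Remote Prediction}
We use the model of~\cite{source}. All alphabets are standard Borel, and the loss $\ell(\hat y,y)$ is measurable and bounded below. The descriptor and the estimator share randomness $W$ independent of $(X,Y)$. The descriptor maps $(X,W)$ to a word $M$ in a binary prefix-free codebook, which may depend on $W$. The estimator maps $(M,W)$ to $\hat Y$. For an ambiguity set $\mathcal P$ and $\lambda>0$, the minimax risk-rate cost is
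\[
L^*_\lambda(\mathcal P)=\inf_{\text{schemes}}\ \sup_{P\in\mathcal P}\E_P\big[\ell(\hat Y,Y)+\lambda|M|\big].
\]

\subsection{Ideal Codeword Lengths}
By Kraft's theorem, we may regard $M$ as a positive integer that is charged $l(M,W)\in\{0,1,\ldots,\infty\}$ bits, where $\sum_m2^{-l(m,w)}\le1$ for every $w$. If the lengths may take any value in $[0,\infty]$, we call the scheme \emph{ideal} and denote the minimax cost by $L^\circ_\lambda(\mathcal P)$. For a single distribution, the least ideal rate is $H(M|W)$. We write $\bullet$ for either $\circ$ or $*$.

\section{Main Results}

We first define the two optimal functions. A \emph{profile} is a nondecreasing sequence $\mathbf l=(l_1,l_2,\ldots)$ in $\{0,1,\ldots,\infty\}$ with $\sum_k2^{-l_k}\le1$. In particular $l_k\ge\log k$. For a random profile $\mathbf L$ and i.i.d.\ copies $V_k$ of $V$ independent of $\mathbf L$, let
\[
J_s(\mathbf L,V)=\Lambda_V(s)-\E\max_k(V_k-L_k).
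\]
For $s>1$ and $t\ge0$, define
\begin{equation}
c^\circ(s)=s\log\Gamma(1-1/s)-\gamma_2,\qquad
c^*(s)=\inf_{\mathbf L}\sup_VJ_s(\mathbf L,V),\qquad
\psi^\bullet(t)=\inf_{s>1}\big(st+c^\bullet(s)\big), \label{eq:def}
\end{equation}
where $V$ ranges over real random variables with finitely many values.

The Gumbel variable $G=-\log\xi$ satisfies $c^\circ(s)=\Lambda_G(s)-\E G$. Hence $c^\circ$ is nonnegative and convex. It tends to $\infty$ as $s\downarrow1$. The function $c^*$ is nonnegative (take $V=0$). It is also convex, since $J_s$ is the sum of a convex function of $s$ and an affine function of the law of $\mathbf L$.

We begin with a single distribution.

\begin{thm}\label{thm:single}
For $\bullet\in\{\circ,*\}$,
\[
L^\bullet_\lambda(\{P\})\le\inf_{P_{\hat Y|X}}\Big(\E\ell(\hat Y,Y)+\lambda\psi^\bullet\big(I(X;\hat Y)\big)\Big).
\]
The function $\psi^\bullet$ cannot be lowered at any $t>0$. That is, for every $\eta>0$ there are a problem with finite alphabets and a test channel with $I(X;\hat Y)=t$ such that
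\[
L^\bullet_\lambda(\{P\})\ge\E\ell(\hat Y,Y)+\lambda\big(\psi^\bullet(t)-\eta\big).
\]
\end{thm}

By rescaling $\ell$, we take $\lambda=1$ in all proofs. The upper bound follows from two refinements of the SFRL. In both, we fix $s>1$, a test channel $P_{\hat Y|X}$ and a distribution $Q$ on $\hat{\mathcal Y}$, and write $D_x=D(P_{\hat Y|X=x}\|Q)$.

\begin{lemma}\label{lem:ideal}
There is an ideal scheme which, on every input $x$ with $D_x<\infty$, outputs $\hat Y\sim P_{\hat Y|X=x}$ with expected length exactly $sD_x+c^\circ(s)$.
\end{lemma}

\begin{IEEEproof}
We use the Poisson functional representation~\cite{sfrl}. Let $W$ consist of the arrival times $T_1<T_2<\cdots$ of a unit-rate Poisson process and independent i.i.d.\ samples $\bar Y_k\sim Q$. Put $\mu=P_{\hat Y|X=x}$, $r=d\mu/dQ$, $K=\arg\min_kT_k/r(\bar Y_k)$ and $\hat Y=\bar Y_K$. By the mapping theorem, the points $(\bar Y_k,T_k/r(\bar Y_k))$ with $r(\bar Y_k)>0$ form a Poisson process with intensity $\mu\times\text{Lebesgue}$. Hence
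\begin{equation}
\hat Y\sim\mu,\qquad T_K=r(\hat Y)\,\xi\quad\text{with $\xi$ independent of $\hat Y$}. \label{eq:pfr}
\end{equation}
Give index $k$ the length $s\log T_k+\log\Sigma$, where $\Sigma=\sum_jT_j^{-s}$. Kraft's inequality then holds with equality. (The weights $T_k^{-s}/\Sigma$ have the Poisson--Dirichlet law~\cite{pitman}, and the next computation is a classical one for stable laws.)

Let $\xi_1$ be independent of $\Sigma$. The Laplace functional of the Poisson process gives
\[
\Pr\{\xi_1/\Sigma>z\}=\E e^{-z\Sigma}=\exp\Big(-\int_0^\infty\big(1-e^{-z\tau^{-s}}\big)d\tau\Big)=\exp\big(-\Gamma(1-1/s)z^{1/s}\big).
\]
Thus $\Gamma(1-1/s)(\xi_1/\Sigma)^{1/s}$ is exponential with mean 1. Taking expected logarithms gives $\E\log\Sigma=s\log\Gamma(1-1/s)+(s-1)\gamma_2$. By~\eqref{eq:pfr}, $\E[s\log T_K]=sD_x-s\gamma_2$. Adding the two proves the lemma.
\end{IEEEproof}

The same construction yields upper bounds on $c^*$. Let $(L_k)$ be integer lengths satisfying Kraft's inequality, chosen from $(T_k)$ and independent auxiliary randomness. Then
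\begin{equation}
\E L_K\le sD(\mu\|Q)+a\ \text{ whenever } D(\mu\|Q)<\infty\quad\Longrightarrow\quad c^*(s)\le a. \label{eq:transfer}
\end{equation}
Indeed, let $Q$ be the law of $V$ and let $\mu$ attain~\eqref{eq:gibbs}. Then $\E\max_k(V_k-L_k)\ge\E[V_K-L_K]\ge\Lambda_V(s)-a$, and sorting the lengths does not change the left side. Rounding up the lengths in Lemma~\ref{lem:ideal} therefore gives $c^*\le c^\circ+1$.

\begin{lemma}\label{lem:prefix}
For every $\eta>0$ there is a prefix-free scheme which, on every input $x$ with $D_x<\infty$, outputs $\hat Y\sim P_{\hat Y|X=x}$ with expected length at most $sD_x+c^*(s)+\eta$.
\end{lemma}

\begin{IEEEproof}
Let $0<\eta<1$ and $a=c^*(s)+\eta$, and fix $\mathbf L$ with $\sup_VJ_s(\mathbf L,V)\le a$.

We first treat the uniform distribution $\pi$ on $[n]$. Let $Z_k\sim\pi$ be i.i.d.\ and independent of $\mathbf L$. For a pmf $p$ on $[n]$, let $R(p)$ be the infimum of $\E L_K$ over randomized rules that choose $K$ from $(\mathbf L,(Z_k))$ so that $Z_K\sim p$. Mixing rules shows that $R$ is convex. We claim that
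\begin{equation}
R(p)\le sD(p\|\pi)+a. \label{eq:finite}
\end{equation}
Let $B$ be the support of $p$ and $\Delta$ the set of pmfs on $B$. Given $v\in\mathbb R^B$, extend it by the value $-N$ outside $B$. Apply $J_s(\mathbf L,v(Z_1))\le a$ and let $N\to\infty$. Monotone convergence and~\eqref{eq:gibbs} give
\[
\max_{q\in\Delta}\big(\langle v,q\rangle-sD(q\|\pi)\big)-a
\le\E\max_{k:Z_k\in B}\big(v(Z_k)-L_k\big)
\le\sup_{q\in\Delta}\big(\langle v,q\rangle-R(q)\big).
\]
Taking convex conjugates, the closure of $R|_\Delta$ is at most $sD(\cdot\|\pi)+a$ on all of $\Delta$. So the domain of $R|_\Delta$ is convex and dense in $\Delta$, and its relative interior contains $p$. A convex function agrees with its closure on the relative interior of its domain~\cite[Thm.~7.4]{rock}. This proves~\eqref{eq:finite}.

Now let $\bar Y_k\sim Q$ be i.i.d.\ and independent of $\mathbf L$, and let $r=dP_{\hat Y|X=x}/dQ$. Let $h$ be the quantile function of $r(\bar Y_1)$, with $h(0)=0$. Then $\int_0^1h=1$ and $\int_0^1h\log h=D_x$. Applying the randomized probability integral transform to each sample, the descriptor obtains i.i.d.\ uniform variables $U_k$ with $r(\bar Y_k)=h(U_k)$. Define
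\[
h_j(z)=2^{-j}\big\lfloor2^jh(2^{-j}\lfloor2^jz\rfloor)\big\rfloor,\qquad
g_j=\frac{h_j}{\int h_j},\qquad
\tilde g_j=\frac{h-(1-\eta)g_j}{\eta}.
\]
We have $h_j\le h$ and $h_j\to h$ a.e. Once $\int h_j\ge1-\eta$, both $g_j$ and $\tilde g_j$ are probability densities bounded by a fixed multiple of $h$, and both converge to $h$ a.e. By dominated convergence, there is a first such $j=j(x)$ for which $\int g_j\log g_j$ and $\int\tilde g_j\log\tilde g_j$ are at most $D_x+\eta$.

Let $\mu$ and $\tilde\mu$ have $Q$-densities $\E[g_j(U_1)|\bar Y_1]$ and $\E[\tilde g_j(U_1)|\bar Y_1]$. Then $P_{\hat Y|X=x}=(1-\eta)\mu+\eta\tilde\mu$, and $D(\tilde\mu\|Q)\le D_x+\eta$ by Jensen's inequality. A shared coin selects one of two modes.
\begin{itemize}
\item With probability $1-\eta$, the descriptor uses a rule within $\eta$ of the bound~\eqref{eq:finite}, for $Z_k=\lceil2^jU_k\rceil$ and the pmf defined by $g_j$. It sends $K$ in $L_K$ bits, and the estimator outputs $\bar Y_K$. The rule sees the samples only through $(Z_k)$, so $\bar Y_K\sim\mu$.
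\item With probability $\eta$, they use Lemma~\ref{lem:ideal} for $\tilde\mu$, with the lengths rounded up.
\end{itemize}
Neither codebook depends on $x$. Only countably many step functions $g_j$ can occur, so the scheme is measurable in $x$. The output has the required law, and the expected length is at most $s(D_x+\eta)+c^*(s)+2\eta+\eta(c^\circ(s)+1)$. Since $\eta$ was arbitrary, the lemma follows.
\end{IEEEproof}

For the converse, let $\omega^\bullet(t)$ be the supremum of $L_1^\bullet(\{P\})-\E\ell(\hat Y,Y)$ over all problems with finite alphabets and all test channels with $I(X;\hat Y)\le t$. We bound it from below using problems in which each estimate carries a random reward. The random-subset example of~\cite{optimal} corresponds to rewards in $\{0,-\infty\}$.

\begin{lemma}\label{lem:reward}
Let $s>1$ and let $S$ take finitely many values. Let $V_1,V_2,\ldots$ be conditionally i.i.d.\ given $S$, with $\E|V_1|$ and $\E2^{V_1/s}$ finite. Suppose that $\E\max_{k\le n}(V_k-l_k)\le m$ for all $n$ and all lengths satisfying Kraft's inequality (integer or infinite if $\bullet=*$). Then
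\[
\sup_{t\ge0}\big(\omega^\bullet(t)-st\big)\ge\E\big[s\log\E[2^{V_1/s}|S]\big]-m.
\]
\end{lemma}

\begin{IEEEproof}
Take $X=Y=(V_1,\ldots,V_n)$, $\hat{\mathcal Y}=[n]$ and $\ell(k,x)=-x_k$. Given a scheme and $W=w$, let $l_k$ be the least length of a description decoded as $k$, or $\infty$ if there is none. These lengths satisfy Kraft's inequality, so the cost of the scheme is at least $-m$.

Consider the test channel $P_{\hat Y|X}(k|x)\propto2^{x_k/s}$, and let $\pi$ be uniform on $[n]$. Then
\[
\E\ell(\hat Y,Y)+sI(X;\hat Y)\le\E\ell(\hat Y,Y)+s\E D\big(P_{\hat Y|X}(\cdot|X)\|\pi\big)=-\E\Big[s\log\frac1n\sum_{k\le n}2^{V_k/s}\Big].
\]
The difference $s\log(\frac1n\sum_k2^{V_k/s})-\frac1n\sum_kV_k$ is nonnegative. Applying the strong law and Fatou's lemma to it, the last expectation has limit inferior at least $\E[s\log\E[2^{V_1/s}|S]]$.

To make the alphabets finite, fix $n$ and quantize each $V_k$ with mean absolute error at most $\eta/n$. This changes each of the two bounds by at most $\eta$.
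\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:single}]
For the upper bound, apply Lemma~\ref{lem:ideal} or~\ref{lem:prefix} with $Q=P_{\hat Y}$ and optimize over $s$ and $\eta$. In particular $\omega^\bullet\le\psi^\bullet$.

We next show that
\begin{equation}
\sup_{t\ge0}\big(\omega^\bullet(t)-st\big)=c^\bullet(s)\qquad\text{for all } s>1. \label{eq:conj}
\end{equation}
The inequality ``$\le$'' follows from $\omega^\bullet\le\psi^\bullet$. For the reverse, first take $V_k=-\log\xi_k$. Then
\begin{equation}
\max_k(V_k-l_k)=-\log\min_k2^{l_k}\xi_k,\qquad\text{and $\min_k2^{l_k}\xi_k$ is exponential with rate }\sum_k2^{-l_k}\le1. \label{eq:stable}
\end{equation}
So Lemma~\ref{lem:reward} applies with $m=\gamma_2$, and the left side of~\eqref{eq:conj} is at least $c^\circ(s)$ for both values of $\bullet$. This settles the case $\bullet=\circ$ and shows that $c^*\ge c^\circ$.

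For $\bullet=*$, fix $a<c^*(s)$. The set of profiles is compact in the product topology, so the set of laws on it is weakly compact. Suppose the values of $V$ lie in an interval of length $d$. Then $J_s(\mathbf l,V)\ge l_1-d$, and for $l_1<\infty$ it depends only on the entries $l_k\le l_1+d$, all of which have $k\le2^{l_1+d}$. It is therefore bounded below and lower semicontinuous in $\mathbf l$, and hence lower semicontinuous in the law of $\mathbf L$.

By compactness, there are $V^{(1)},\ldots,V^{(N)}$ such that $\max_iJ_s(\mathbf L,V^{(i)})>a$ for every $\mathbf L$. The convex hull of the vectors $(J_s(\mathbf l,V^{(i)}))_{i\le N}$ with $l_1<\infty$ is thus disjoint from $(-\infty,a]^N$. A separating hyperplane gives a pmf $\nu$ with $\sum_i\nu_iJ_s(\mathbf l,V^{(i)})\ge a$ for all $\mathbf l$. Apply Lemma~\ref{lem:reward} with $S\sim\nu$, rewards distributed as $V^{(S)}$, and $m=\sum_i\nu_i\Lambda_{V^{(i)}}(s)-a$. Letting $a\uparrow c^*(s)$ proves~\eqref{eq:conj}.

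The function $\omega^\bullet$ is concave. To see this, take two problems with test channels, indexed by $0$ and $1$, and an independent $S\sim\mathrm{Bern}(\theta)$. Form the problem with observation $(S,X_S)$, target $(S,Y_S)$, estimate $(\hat Y_0,\hat Y_1)$ and loss $\ell_S(\hat Y_S,Y_S)$. Draw $\hat Y_S$ from its test channel, and draw the other coordinate independently from its output marginal. The risk and the mutual information are then the weighted averages of the original ones. The optimal cost is at least the weighted average, because fixing $S=i$ turns any scheme into a scheme for problem $i$.

Now let $t>0$ and let $s$ be a supergradient of $\omega^\bullet$ at $t$, so that $\omega^\bullet(t)-st=\sup_{t'}(\omega^\bullet(t')-st')$. If $s\le1$, this finite number would be at least $c^\circ(s')$ for every $s'>1$, which is impossible. Hence $s>1$, and~\eqref{eq:conj} gives $\omega^\bullet(t)=st+c^\bullet(s)\ge\psi^\bullet(t)$.

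Finally, to make $I(X;\hat Y)$ exactly $t$, append the same independent finite-valued variable of suitable entropy to $X$ and $\hat Y$, as in~\cite{optimal}, and let the loss ignore it. This does not change the optimal cost.
\end{IEEEproof}

\begin{rem}
The expansion of $\Gamma$ at $1$ gives $\psi^\circ(t)\sim\pi\sqrt{t(\log e)/3}$ as $t\to0$, and its pole at $0$ recovers~\eqref{eq:li}. At $t=\frac12(\gamma_2+\log\frac4\pi)\approx0.59$ the optimal $s$ is $2$ and $\psi^\circ(t)=2$. The mutual information bounds of~\cite{optimal} exceed $2.7$ there.
\end{rem}

The bound in~\cite{source} pays a second logarithm on passing from one distribution to a convex set. The next theorem shows that the optimal bound pays nothing.

\begin{thm}\label{thm:minimax}
Let $\mathcal P$ be convex. For $\bullet\in\{\circ,*\}$,
\[
L^\bullet_\lambda(\mathcal P)\le\inf_{P_{\hat Y|X}}\sup_{P\in\mathcal P}\Big(\E_P\ell(\hat Y,Y)+\lambda\psi^\bullet(I_P)\Big),
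\]
and $\psi^\bullet$ cannot be lowered at any $t>0$.
\end{thm}

We will find one slope $s$ and one reference distribution $Q$ that serve all of $\mathcal P$. For the slope we use Fan's minimax theorem~\cite{fan}: $\min\sup=\sup\min$ for a real function that is convex and continuous in the minimizing variable on a compact interval, and concave in the other variable on a convex set. For $Q$ we adapt Kemperman's argument for channel capacity~\cite{kemperman}.

\begin{IEEEproof}
Optimality follows from Theorem~\ref{thm:single}. For the bound, fix a test channel for which the supremum, call it $B$, is finite, and fix $\eta>0$. Since $\ell$ is bounded below and $\psi^\bullet(t)\ge t$, all the $I_P$ lie in a bounded interval $[0,T]$.

The function $\psi^\bullet$ is concave, nondecreasing and upper semicontinuous, hence continuous. By compactness of $[0,T]$, restricting $s$ in~\eqref{eq:def} to a suitable compact subinterval of $(1,\infty)$ raises $\psi^\bullet$ by at most $\eta$ on $[0,T]$. The function $\E_P\ell+sI_P+c^\bullet(s)$ is convex and continuous in $s$ and concave in $P$. By Fan's theorem, there is $s>1$ such that
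\[
F^*+c^\bullet(s)\le B+\eta,\qquad\text{where } F(P)=\E_P\ell+sI_P,\quad F^*=\sup_{P\in\mathcal P}F(P).
\]

Let $Q_P$ be the law of $\hat Y$ under $P$. Recall that $\int D(P_{\hat Y|X=x}\|Q)\,dP=I_P+D(Q_P\|Q)$ for every $Q$. For $\bar P=(1-\theta)P'+\theta P$, this identity gives
\begin{equation}
F^*\ge F(\bar P)=(1-\theta)\big(F(P')+sD(Q_{P'}\|Q_{\bar P})\big)+\theta\big(F(P)+sD(Q_P\|Q_{\bar P})\big). \label{eq:mix}
\end{equation}
Choose $P_n$ with $F(P_n)\ge F^*-n^{-2}$. Apply~\eqref{eq:mix} to $P_n$ and $P_m$ with $\theta=1/2$. By Pinsker's inequality, $(Q_{P_n})$ is Cauchy in total variation, and so has a limit $Q$.

Next apply~\eqref{eq:mix} with $P'=P_n$, $\theta=1/n$ and any $P\in\mathcal P$. It gives $F(P)+sD(Q_P\|Q_{\bar P})\le F^*+1/n$, where $Q_{\bar P}\to Q$ in total variation. By lower semicontinuity of relative entropy,
\[
\E_P\ell+s\int D(P_{\hat Y|X=x}\|Q)\,dP\le F^*\qquad\text{for all } P\in\mathcal P.
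\]
The scheme of Lemma~\ref{lem:ideal} or~\ref{lem:prefix} for this $s$ and $Q$ has cost at most $B+2\eta$ under every $P\in\mathcal P$.
\end{IEEEproof}

A nonconvex $\mathcal P$ has the same minimax cost as its convex hull, to which the theorem applies. It remains to evaluate $\psi^*$. Let $d(q\|p)$ be the binary relative entropy, and define
\[
\kappa=\max_{0\le u\le1}\big(\E\lfloor\log\xi+u\rfloor-u\big),\qquad
\delta(t)=\max\{q-p:\ d(q\|p)\le t\}.
\]
The function $\delta$ is the sharp form of Pinsker's inequality~\cite{fedotov}. The function maximized in $\kappa$ has period 1 and mean $-\gamma_2-\frac12$, and its $n$th Fourier coefficient has modulus $|\Gamma(1+2\pi in/\ln2)|/(2\pi|n|)$ for $n\ne0$. It follows that $\kappa+\log e$ is within $2\cdot10^{-6}$ of $(1-\gamma)\log e-\frac12\approx0.10995$.

\begin{thm}\label{thm:eval}
The optimal functions satisfy the following.
\begin{enumerate}
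\item[(a)] For all $t\ge0$, $\ \psi^\circ(t)\le t+\log(t+1)+0.76$ and $\psi^\circ(t)\le\psi^*(t)\le\psi^\circ(t)+1$.
\item[(b)] As $t\to\infty$, $\ \psi^*(t)=t+\log t+\kappa+\log e+O(t^{-1}\log t)$.
\item[(c)] For all $t\ge0$, $\ \psi^*(t)\ge1+\delta(t)$, with equality for $0<t\le1/200$.
\end{enumerate}
\end{thm}

Integer lengths thus cost a full bit in the worst case as $t\to0$, but only about $0.029$ bits as $t\to\infty$. In the proofs we write $b=2^{1/s}$.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eval}(a)]
We have already shown that $c^\circ\le c^*\le c^\circ+1$. Taking $s=1+(\log e)/(t+1)\in(1,2.45)$ gives $\psi^\circ(t)\le t+\log(t+1)+\theta(s)$, where
\[
\theta(s)=c^\circ(s)-\log\frac{\log e}{s-1}+\log e-(s-1).
\]
With $\epsilon=1-1/s$, we have $\theta''(s)\ln2=s^{-3}\sum_{k\ge0}(k+\epsilon)^{-2}-(s-1)^{-2}$. The sum is at most $(1+\epsilon)/\epsilon^2\le s^3/(s-1)^2$, so $\theta$ is concave. To within $10^{-4}$, its values at $s=5/3,\ 7/4,\ 9/5$ are $0.7452,\ 0.7500,\ 0.7500$. A concave function lies below the extensions of its chords, so $\theta<0.76$ on $(1,2.45)$.
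\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eval}(b)]
For the lower bound, let $u$ attain $\kappa$ and take $V_k=u-\lfloor\log\xi_k+u\rfloor$. For integer lengths,
\[
\max_k(V_k-l_k)=u-\big\lfloor\log\min_k2^{l_k}\xi_k+u\big\rfloor,
\]
which has mean at most $-\kappa$ by~\eqref{eq:stable}. Lemma~\ref{lem:reward} and~\eqref{eq:conj} give $c^*(s)\ge\Lambda_{V_1}(s)+\kappa$.

With $z=2^{-m-u}$, we have $\Pr\{V_1=m+u\}=e^{-z}-e^{-2z}\ge z-2z^2$. Hence
\[
\E b^{V_1}\ge\sum_{m\ge0}\big((b/2)^{m+u}-2(b/4)^{m+u}\big)\ge\frac1{\ln(2/b)}-5\ge\frac{\log e}{s-1}-5.
\]
Since $\Lambda_{V_1}(s)=s\log\E b^{V_1}$, there is $s_0>1$ such that $\Lambda_{V_1}(s)\ge\log\frac{\log e}{s-1}$ for $s\le s_0$. Minimizing $st+\log\frac{\log e}{s-1}$ shows that $st+c^*(s)\ge t+\log t+\log e+\kappa$ for these $s$. For $s>s_0$ the same inequality holds once $t$ is large, because $st+c^*(s)\ge s_0t$.

For the upper bound, let $s$ be close to 1 and put
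\[
A=\frac{2-b}{b-1}=2(s-1)(\ln2)\big(1+O(s-1)\big),\qquad l_k=\lceil s\log(T_k/A)\rceil,\qquad\Sigma=\sum_k2^{-l_k}.
\]
These lengths nearly satisfy Kraft's inequality. Split $\Sigma=\Sigma_1+\Sigma_2$ according to whether $T_k\le1$ or $T_k>1$. Note that $l_k=m$ exactly when $Ab^{m-1}<T_k\le Ab^m$, and that $2^{-l_k}\le(A/T_k)^s$. Campbell's formulas give
\begin{gather*}
\E\Sigma_2\le\sum_{m\ge1}A(b-1)b^{m-1}2^{-m}=1,\qquad
\operatorname{Var}\Sigma_2\le\int_1^\infty(A/\tau)^2d\tau=A^2,\\
\E\log(1+\Sigma_1)\le s\int_0^1\log(1+A/\tau)\,d\tau=O\big(A\log(1/A)\big).
\end{gather*}
As $\log^+\Sigma\le\log(1+\Sigma_1)+(\Sigma_2-1)^+\log e$, we get $\E\log^+\Sigma=O(A\log(1/A))$.

We now turn $(l_k)$ into lengths $(L_k)$ that satisfy Kraft's inequality.
\begin{itemize}
\item If $\Sigma\le1$, keep them.
\item If $\Sigma>2$, add $\lceil\log\Sigma\rceil\le2\log\Sigma$ to each.
\item If $1<\Sigma\le2$, divide a circle of circumference $\Sigma$ into arcs of lengths $2^{-l_k}$. Place a further arc of length $2(\Sigma-1)$ uniformly at random, and add 1 to each $l_k$ whose arc it meets. This lowers the Kraft sum by at least $\Sigma-1$. Index $k$ is affected with probability at most $2(\Sigma-1)+2^{-l_k}\le2\log\Sigma+2^{-l_k}$.
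\end{itemize}
In every case, given $(T_j)$, the expected increase of each length is at most $2\log^+\Sigma+\min\{1,A/T_1\}$. Hence $\E L_K\le\E l_K+O(A\log(1/A))$.

The function $\lceil z\rceil-z$ is bounded, and the laws of $s\log\xi$ and $\log\xi$ are at total variation distance $O(s-1)$. So $\E\lceil s\log\xi+u\rceil\le u+\kappa+1+O(s-1)$, uniformly in $u\in\mathbb R$. By~\eqref{eq:pfr},
\[
\E l_K\le sD(\mu\|Q)+s\log(1/A)+\kappa+1+O(s-1).
\]
Now~\eqref{eq:transfer} gives $c^*(s)\le\log\frac{\log e}{s-1}+\kappa+O\big((s-1)\log\frac1{s-1}\big)$. Taking $s=1+(\log e)/t$ completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eval}(c)]
Put $\beta=b-1$, $\sigma=1-\beta$ and $\phi(x)=s\log(1+\beta x)$. The maximum $\rho(s)$ of $\phi(x)-x$ over $x\ge0$ is attained at $p_*=1/\ln b-1/\beta$. Since $\sqrt b\le\beta/\ln b\le(1+b)/2$, we have $1/(1+\sqrt b)\le p_*\le1/2$. We will show that
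\begin{equation}
c^*(s)\ge1+\rho(s)\ \text{ for } s>1,\qquad\text{with equality for } s\ge4. \label{eq:rho}
\end{equation}

Suppose $\sup_VJ_s(\mathbf L,V)<\infty$. Taking $V$ uniform on $\{0,-N\}$ and letting $N\to\infty$ shows that every $L_k$ is finite a.s. Hence $L_1\ge1$ and $L_2\ge2$. For $V\sim\mathrm{Bern}(p_*)$ we then have $\max_k(V_k-L_k)\le V_1-1$, so $J_s(\mathbf L,V)\ge1+\rho(s)$.

For the reverse inequality, let $s\ge4$, so that $\beta<0.19$ and $p_*>0.47$. It suffices to consider integer-valued $V$. Indeed, $\lfloor z+u\rfloor$ averages to $z$ over $u\in[0,1]$, and $\Lambda_V(s)$ is convex in $V$, so $J_s(\mathbf L,V)\le\int_0^1J_s(\mathbf L,\lfloor V+u\rfloor)\,du$. After a shift we may assume $V\ge0$. Put
\[
p_m=\Pr\{V>m\},\qquad x_m=\sum_{j\ge0}b^jp_{m+j}.
\]
Then $x_m=bx_{m+1}+p_m$ and $\Lambda_V(s)=\phi(x_0)$.

Grow a random binary tree from an internal root. Independently, each internal node has two internal children with probability $\beta$, and otherwise has one internal child and one leaf. Attach i.i.d.\ copies of $V$ to the leaves. Let $H$ be the largest reward minus depth among the leaves, and let $G_m=\Pr\{H<m\}$. Conditioning on the children of the root gives
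\[
G_m=G_{m+1}\big(\sigma(1-p_m)+\beta G_{m+1}\big).
\]
We claim that $G_m\le1/(1+\sigma x_m)$. This holds for large $m$, where $x_m=0$. If it holds for $m+1$, then with $h=1+\sigma x_{m+1}$,
\[
G_m(1+\sigma x_m)\le h^{-2}\big(\sigma(1-p_m)h+\beta\big)\big(bh-\beta+\sigma p_m\big)\le1,
\]
because the two bracketed factors sum to $2h-\sigma p_m(h-1)\le2h$. This proves the claim.

Let $\mathbf L$ be the profile of the code whose root has one leaf and this tree as its children. Then $1+\max_k(V_k-L_k)=\max\{V_1,H\}$, and so
\begin{equation}
1+\E\max_k(V_k-L_k)=\sum_{m\ge0}\big(1-(1-p_m)G_{m+1}\big)\ge\sum_{m\ge0}\frac{p_m+\sigma x_{m+1}}{1+\sigma x_{m+1}}. \label{eq:sum}
\end{equation}
Define $\Phi(x)=\int_0^x\min\{1,\phi'\}$, so that $\Phi\ge\phi-\rho(s)$. We show that for $x\ge0$, $p\in[0,1]$ and $w=\sigma x$,
\begin{equation}
\Phi(bx+p)-\Phi(x)\le\frac{p+w}{1+w}. \label{eq:pot}
\end{equation}

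First let $x\ge5\beta/6$. Using $\Phi'\le\phi'$ and $b\ln b\le\beta(1+\beta/2)$, the left side is at most
\[
\phi(bx+p)-\phi(x)=1+s\log\Big(1-\frac{\beta(1-p)}{b(1+\beta x)}\Big)\le1-\frac{1-p}{(1+\beta/2)(1+\beta x)}.
\]
The last denominator is at most $1+w$, because $x(1-2\beta-\beta^2/2)\ge3x/5\ge\beta/2$. This gives~\eqref{eq:pot}.

Next let $x<5\beta/6$, so that $\Phi(x)=x$. The function $\Phi(y)-y/(1+w)$ is maximized at $y=p_*+w/\ln b$. Since $\phi'$ is convex and $\ln b\ge\beta\sigma$, the maximum is at most
\[
\frac w{1+w}\Big(p_*+\frac w{2\ln b}\Big)\le\frac w{1+w}\Big(\frac12+\frac x{2\beta}\Big).
\]
Taking $y=bx+p$, we see that~\eqref{eq:pot} follows from $\beta/\sigma+x(\frac1{2\beta}-1)\le\frac12$. This holds, as the left side is at most $\frac5{12}+\beta(\frac1\sigma-\frac56)<\frac12$.

By~\eqref{eq:pot}, the last sum in~\eqref{eq:sum} is at least $\sum_m(\Phi(x_m)-\Phi(x_{m+1}))=\Phi(x_0)\ge\Lambda_V(s)-\rho(s)$. This proves~\eqref{eq:rho}.

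Finally, $\delta$ is concave because $d$ is jointly convex, and~\eqref{eq:gibbs} gives $\sup_t(\delta(t)-st)=\rho(s)$. So~\eqref{eq:rho} implies $\psi^*\ge1+\delta$, with equality wherever $\delta$ has a supergradient $s\ge4$. For $s=4$ the supremum is attained at $t_0=d(q_*\|p_*)$, where $q_*=bp_*/(1+\beta p_*)$. Equality therefore holds on $(0,t_0]$. Since $q_*-p_*=p_*(1-p_*)\ln b>0.043$, Pinsker's inequality gives $t_0>1/200$.
\end{IEEEproof}

\begin{rem}
The function $\rho$ is real analytic and bounded on $(1,\infty)$, while $c^*(s)\to\infty$ as $s\downarrow1$. By~\eqref{eq:rho}, $c^*$ is not real analytic. Thus no single analytic expression like that for $c^\circ$ can describe prefix-free codes over the whole range.
\end{rem}

\section{Applications}

\subsection{Functional Representation and Channel Simulation}
For a pair $(X,\hat Y)$, let $H_{\min}$ be the infimum of $H(\hat Y|W)$ over all $W$ independent of $X$ such that $\hat Y$ is a function of $(X,W)$. Let $R_{\min}$ be the infimum of $\E|M|$ over prefix-free schemes that simulate $P_{\hat Y|X}$ exactly.

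\begin{prop}[Optimal SFRL]
For every $t>0$,
\[
\sup_{I(X;\hat Y)=t}H_{\min}=\inf_{s>1}\big(st+s\log\Gamma(1-1/s)\big)-\gamma\log e,
\qquad\sup_{I(X;\hat Y)=t}R_{\min}=\psi^*(t).
\]
Both suprema are approached with finite alphabets. The Poisson functional representation always satisfies $H(\hat Y|W)\le\psi^\circ(I(X;\hat Y))$.
\end{prop}

\begin{IEEEproof}
Take $Q=P_{\hat Y}$. In Lemma~\ref{lem:ideal}, $W$ and $K$ do not depend on $s$, and $H(K|W)$ is at most any expected ideal length. Hence $H(\hat Y|W)\le\psi^\circ(I(X;\hat Y))$. Lemma~\ref{lem:prefix} gives $R_{\min}\le\psi^*(I(X;\hat Y))$.

Conversely, simulating a test channel gives a prediction scheme, so $L_1^\circ\le\E\ell+H_{\min}$ and $L_1^*\le\E\ell+R_{\min}$. The examples in Theorem~\ref{thm:single} then give the matching lower bounds.
\end{IEEEproof}

\subsection{Minimax Linear Regression}
As in~\cite{source}, take squared loss and let $\mathcal P$ be the convex set of distributions with given first and second moments. Assume that the means are zero, and let $\bar Y$ be the best linear estimate of $Y$ from $X$, with variance $v>0$. For $t>0$ and $a=1-4^{-t}$, use the test channel of~\cite{source}, namely $\hat Y=a\bar Y+Z$ with independent $Z\sim N(0,a(1-a)v)$. Under every $P\in\mathcal P$ the risk is $\operatorname{Var}Y-av$, and the Gaussian maximum entropy bound gives $I_P\le t$. By Theorem~\ref{thm:minimax},
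\[
L_\lambda^*(\mathcal P)\le\inf_{t>0}\Big(\operatorname{Var}Y-(1-4^{-t})v+\lambda\psi^*(t)\Big).
\]
At $t=1$, for example, the rate charged is at most $3.76$ bits, compared with $9$ bits in the bound of~\cite{source}.

\end{document}
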